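\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, enumerate, a4wide, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Fan}{\mathcal{F}}
\newcommand{\hyp}{\mathbb{H}}
\newcommand{\TC}{\mathbb{TC}}
\newcommand{\cTC}{\overline{\mathbb{TC}}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\op}{\texttt{(}}
\newcommand{\cl}{\texttt{)}}
\newcommand{\defn}[1]{\textsl{#1}}

\title{Removahedral congruences versus simple congruences}
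\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Among the quotient fans of the weak order on permutations, only the permutree fans are obtained by deleting facets of the classical permutahedron. We determine what happens for all other realizations of the braid fan. An essential quotient fan is obtained by deleting facets of some realization of the braid fan if and only if it is simplicial. Moreover, the single zonotope $\sum_{a<b} 2^{a-b} [\bs{e}_a, \bs{e}_b]$ produces all these fans, and the constant~$2$ is optimal. We also describe and count the facets of the type cone of every quotient fan, simplicial or not.

\medskip
\noindent
\textsc{msc classes.} 52B11, 52B12, 06B10
\end{abstract}

\maketitle

\section{Introduction}

The associahedron of~\cite{SS93, Lod04} is what remains of the permutahedron when all facet inequalities not indexed by intervals are deleted. Polytopes obtained by such deletions are called removahedra. They include the Cambrian associahedra of~\cite{HL07} and the permutreehedra of~\cite{PP18}. The normal fans of these examples are quotient fans: every lattice congruence~$\equiv$ of the weak order on~$\fS_n$ defines a coarsening~$\Fan_\equiv$ of the braid fan~\cite{Rea05}, and~$\Fan_\equiv$ is always the normal fan of a polytope~\cite{PS19, PPR23}.

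D.~Albertin, V.~Pilaud and J.~Ritter~\cite[Thm.~1]{APR21} proved that, among essential congruences, the deletion of facets of the classical permutahedron realizes~$\Fan_\equiv$ only for permutree congruences, and that for these congruences any realization of the braid fan can replace the permutahedron. This leaves open which quotient fans can be reached when the initial realization is well chosen. We show that the answer is given by the \defn{simple} congruences, those for which~$\Fan_\equiv$ is simplicial, and that one choice serves for all of them.

\begin{theorem}
\label{thm:main}
Let~$\equiv$ be an essential lattice congruence of the weak order on~$\fS_n$.
\begin{enumerate}[(i)]
\item If~$\equiv$ is not simple, then no realization of~$\Fan_\equiv$ is obtained by deleting facet inequalities of a realization of the braid fan.
\item If~$\equiv$ is simple, then a realization of~$\Fan_\equiv$ is obtained by deleting facet inequalities of the zonotope
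\[
\sum_{1 \le a < b \le n} 2^{a-b} \, [\bs{e}_a, \bs{e}_b],
\]
which does not depend on~$\equiv$. Moreover, every realization of~$\Fan_\equiv$ is obtained by deleting facet inequalities of some realization of the braid fan.
\end{enumerate}
\end{theorem}

There are~$4^{n-2}$ permutree congruences, while the number of essential simple congruences is the squared Catalan number~$\big(\frac1n\binom{2n-2}{n-1}\big)^2$ by~\cite{HM21}. Theorem~\ref{thm:main} realizes all of them by a nested family of polytopes. The constant~$2$ cannot be replaced by a smaller one independent of~$n$ (Corollary~\ref{coro:zonotopes}). In fact, we decide for every congruence and every realization of the braid fan whether the deletion succeeds (Propositions~\ref{prop:nonSimple} and~\ref{prop:criterion}), and we characterize the realizations which work for all essential simple congruences at once (Proposition~\ref{prop:universal}). Both parts of~\cite[Thm.~1]{APR21} follow from this criterion (Remark~\ref{rem:permutrees}).

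The proof relies on the wall-crossing inequalities of the type cone~\cite{McM73} of~$\Fan_\equiv$, which is the space of its realizations. The facets of this cone were described for Cambrian fans in~\cite{AHBHY18, BCDMTY24, PPPP23} and for permutree fans in~\cite{APR21}. The case of an arbitrary congruence was raised in~\cite[Sect.~1]{APR21}, and again in greater generality in~\cite[Problem~60]{Pil24}. Our second result solves it for the weak order. Every wall-crossing inequality of~$\Fan_\equiv$ has the form
\begin{equation}
\label{eq:wall}
h(K \cup \{p\}) + h(K \cup \{q\}) \ge h(K) + h(K \cup \{p,q\})
\end{equation}
for a triple~$(p,q,K)$. The hexagonal faces of the permutahedron give some obvious equalities and redundancies among these inequalities, which lead to the notions of equivalent and extremal triples of Section~\ref{subsec:walls}. It turns out that there are no others.

\begin{theorem}
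\label{thm:typeCone}
Let~$\equiv$ be any lattice congruence of the weak order on~$\fS_n$. The inequality~\eqref{eq:wall} defines a facet of the type cone of~$\Fan_\equiv$ if and only if the triple~$(p,q,K)$ is extremal. Two extremal triples define the same facet if and only if they are equivalent.
\end{theorem}

We deduce a formula for the number of facets, and the list of quotient fans whose type cone is simplicial. It is natural to ask whether Theorem~\ref{thm:main} extends to all finite Coxeter groups. It does not: part~(i) fails in type~$H_3$ (Proposition~\ref{prop:H3}). We do not treat the remaining Coxeter types.

Section~\ref{sec:preliminaries} fixes the notation and states the known results that we use. Section~\ref{sec:removahedral} proves Theorem~\ref{thm:main} and its refinements, and Section~\ref{sec:typeCones} proves Theorem~\ref{thm:typeCone}.

\section{Preliminaries}
\label{sec:preliminaries}

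We write~$[a,b] = \{a, \dots, b\}$, ${]a,b[} = \{a+1, \dots, b-1\}$ and~$[n] = [1,n]$, and we drop the braces around singletons. For two subsets of~$[n]$, the notation~$X < Y$ means that~$x < y$ for all~$x \in X$ and~$y \in Y$.

\subsection{The braid fan and height functions}

We work in~$\hyp = \{\bs{x} \in \R^n \mid \sum_i x_i = 0\}$ and translate all polytopes to~$\hyp$. The \defn{braid fan} has a chamber~$\{x_{\sigma_1} \le \dots \le x_{\sigma_n}\}$ for each~$\sigma \in \fS_n$, and a ray spanned by~$\bs{r}(I) = \frac{|I|}{n} \bs{1} - \bs{1}_I$ for each proper subset~$\varnothing \ne I \subsetneq [n]$. A \defn{realization} of a fan is a polytope having it as normal fan.

A \defn{height function} is a map~$h : 2^{[n]} \to \R$ with~$h(\varnothing) = h([n]) = 0$. We identify it with the function on~$\hyp$ which is linear on each chamber of the braid fan and takes the value~$h(I)$ at~$\bs{r}(I)$. We set
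\[
P_h = \{\bs{x} \in \hyp \mid \langle \bs{r}(I), \bs{x} \rangle \le h(I) \text{ for all } \varnothing \ne I \subsetneq [n]\}.
\]
The height function of a polytope~$P$ is~$I \mapsto \max_{\bs{x} \in P} \langle \bs{r}(I), \bs{x} \rangle$. For pairwise disjoint sets~$X, Y, Z$, let
\[
\Delta_h(X, Y \mid Z) = h(Z \cup X) + h(Z \cup Y) - h(Z) - h(Z \cup X \cup Y).
\]
This is symmetric in~$X$ and~$Y$, and satisfies the classical chain rule
\begin{equation}
\label{eq:chain}
\Delta_h(X \sqcup X', Y \mid Z) = \Delta_h(X, Y \mid Z) + \Delta_h(X', Y \mid Z \cup X)
\end{equation}
underlying the theory of semigraphoids, see~\cite{MPSSW09}.

A \defn{triple} is a tuple~$\tau = (p,q,K)$ with~$p < q$ and~$K \subseteq [n] \ssm \{p,q\}$. We write~$\Delta_\tau(h) = \Delta_h(p, q \mid K)$. The wall of the braid fan between two permutations~$U p q W$ and~$U q p W$ has triple~$(p,q,K)$, where~$K$ is the set of letters of~$U$. The function~$h$ is linear (resp.~strictly convex) across this wall if and only if~$\Delta_\tau(h) = 0$ (resp.~$\Delta_\tau(h) > 0$). Iterating~\eqref{eq:chain}, we get for~$X < Y$
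\begin{equation}
\label{eq:expansion}
\Delta_h(X, Y \mid Z) = \sum_{x \in X, \, y \in Y} \Delta_h\big(x, y \mid Z \cup X_{<x} \cup Y_{>y}\big),
\end{equation}
where~$X_{<x} = \{x' \in X \mid x' < x\}$ and~$Y_{>y} = \{y' \in Y \mid y' > y\}$. We call~$h$ \defn{strictly submodular} if~$\Delta_\tau(h) > 0$ for all triples~$\tau$. Then~\eqref{eq:expansion} is positive whenever~$X$ and~$Y$ are non-empty.

\subsection{Lattice congruences and quotient fans}

An \defn{arc} is a tuple~$(a,b,A)$ with~$1 \le a < b \le n$ and~$A \subseteq {]a,b[}$. Its \defn{length} is~$b-a$. It is \defn{up} if~$A = {]a,b[}$ and \defn{down} if~$A = \varnothing$. For any~$T \subseteq [n]$, we write~$\alpha(a,b,T) = (a, b, T \cap {]a,b[})$. In particular, each triple~$\tau$ has an arc~$\alpha(\tau)$. The \defn{subarcs} of~$(a,b,A)$ are the arcs~$\alpha(u,v,A)$ with~$a \le u < v \le b$.

\begin{theorem}[\cite{Rea05, Rea15}]
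The lattice congruences~$\equiv$ of the weak order on~$\fS_n$ are in bijection with the sets~$\cA_\equiv$ of arcs closed under taking subarcs. Two adjacent permutations are congruent if and only if the triple~$\tau$ of their wall satisfies~$\alpha(\tau) \notin \cA_\equiv$. The unions of the chambers in each congruence class are the chambers of a complete fan~$\Fan_\equiv$.
\end{theorem}

An arc not in~$\cA_\equiv$, or a triple with such an arc, is \defn{contracted}. A contracted arc is \defn{minimal} if its proper subarcs are in~$\cA_\equiv$. The congruence is \defn{essential} if no arc of length~$1$ is contracted. Otherwise, the realizations of~$\Fan_\equiv$ are not full-dimensional in~$\hyp$ and cannot arise by deleting inequalities. The \defn{permutree congruences} are those whose minimal contracted arcs all have length~$2$.

\begin{theorem}[{\cite[Sect.~4.4]{HM21}, see also~\cite{DIRRT23, BNP25}}]
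\label{thm:simple}
An essential congruence is simple if and only if each of its minimal contracted arcs is up or down.
\end{theorem}

A \defn{gap} of a set~$T \subseteq [n]$ is an arc~$\alpha(u,v,T)$ with~$v \ge u+2$ such that~$T \cap [u,v]$ is either~$\{u,v\}$ or~${]u,v[}$. A gap is thus down or up, and~$T$ contains exactly one of~$u, u+1$ and exactly one of~$v-1, v$. We denote by~$\cI_\equiv$ the collection of subsets of~$[n]$ with no contracted gap. It contains~$\varnothing$ and~$[n]$.

\begin{proposition}[{\cite[Sect.~3.1]{APR21}}]
If~$\equiv$ is essential, the rays of~$\Fan_\equiv$ are spanned by the vectors~$\bs{r}(I)$ for the proper subsets~$I$ in~$\cI_\equiv$.
\end{proposition}

\subsection{Type cones and removahedra}

The height functions which are linear on each chamber of~$\Fan_\equiv$ form the space
\[
V_\equiv = \{h \mid \Delta_\tau(h) = 0 \text{ for all contracted triples } \tau\}.
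\]
By the wall-crossing criterion (see~\cite{McM73, CFZ02} or~\cite[Sect.~2.1]{APR21}), the realizations of~$\Fan_\equiv$ are the polytopes~$P_h$ for~$h$ in the \defn{type cone}
\[
\TC(\Fan_\equiv) = \{h \in V_\equiv \mid \Delta_\tau(h) > 0 \text{ for all uncontracted triples } \tau\},
\]
and~$h$ is then the height function of~$P_h$. This cone is non-empty by~\cite{PS19} (or by Lemma~\ref{lem:shardPolytopes} below). Its facets are by definition those of its closure~$\cTC(\Fan_\equiv)$. In particular, the realizations of the braid fan correspond to the strictly submodular functions. When~$\equiv$ is essential, a function of~$V_\equiv$ is determined by its values on~$\cI_\equiv$, which are the usual coordinates on the type cone.

For a strictly submodular~$h$, we say that~$\equiv$ is \defn{$h$-removahedral} if a realization of~$\Fan_\equiv$ is obtained by deleting inequalities in the description of~$P_h$.

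\begin{lemma}
\label{lem:deletion}
An essential congruence~$\equiv$ is $h$-removahedral if and only if some~$\hat h \in \TC(\Fan_\equiv)$ agrees with~$h$ on~$\cI_\equiv$. In this case, the resulting polytope is~$P_{\hat h}$, and~$\hat h \ge h$.
\end{lemma}

\begin{proof}
Suppose that a deletion gives a realization~$Q$ of~$\Fan_\equiv$, with height function~$\hat h$. Each facet of~$Q$ is defined by one of the remaining inequalities, so~$\hat h = h$ on~$\cI_\equiv$. Since~$Q \supseteq P_h$, we have~$\hat h \ge h$. Conversely, if~$\hat h \in \TC(\Fan_\equiv)$ agrees with~$h$ on~$\cI_\equiv$, then~$P_{\hat h}$ is defined by its inequalities indexed by~$\cI_\equiv$, which are inequalities of~$P_h$.
\end{proof}

\section{Removahedral congruences}
\label{sec:removahedral}

We first reduce the list of wall-crossing inequalities of an arbitrary quotient fan. We then prove Theorem~\ref{thm:main}\,(i) in Section~\ref{subsec:nonSimple} and Theorem~\ref{thm:main}\,(ii) in Sections~\ref{subsec:simple} and~\ref{subsec:universal}.

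\subsection{Wall-crossing inequalities of the quotient fan}
\label{subsec:walls}

Fix a congruence~$\equiv$.

\begin{lemma}
\label{lem:splitting}
Let~$X, Y, Z$ be pairwise disjoint, with~$X < Y$ non-empty. If~$\alpha(\max X, \min Y, Z)$ is contracted, then~$\Delta_h(X, Y \mid Z) = 0$ for all~$h \in V_\equiv$.
\end{lemma}

\begin{proof}
The term of~\eqref{eq:expansion} indexed by~$(x,y)$ has arc~$\alpha(x,y,Z)$, which admits the given contracted arc as a subarc.
\end{proof}

Consider a triple~$\tau = (p,q,K)$ and a \defn{position}~$k \in [n] \ssm [p,q]$. Let~$\eps_k = 1$ if~$k \in K$ and~$\eps_k = 0$ otherwise. Define two longer triples by
\begin{align*}
\tau_k^0 & = (k, q, K \ssm k), & \tau_k^1 & = (k, q, (K \ssm k) \cup p) && \text{if } k < p, \\
\tau_k^0 & = (p, k, K \ssm k), & \tau_k^1 & = (p, k, (K \ssm k) \cup q) && \text{if } k > q,
\end{align*}
and let~$\alpha_k^\eps = \alpha(\tau_k^\eps)$. These two arcs extend~$\alpha(\tau)$ up to~$k$ as prescribed by~$K$, and pass on opposite sides of the former endpoint. Expanding~$\Delta_h(\{k,p\}, q \mid K \ssm k)$ or~$\Delta_h(p, \{q,k\} \mid K \ssm k)$ in two ways with~\eqref{eq:chain} gives the \defn{hexagon relation}
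\begin{equation}
\label{eq:hexagon}
\Delta_\tau + \Delta_{\tau_k^{1-\eps_k}} = \Delta_{(p, q, K \sd k)} + \Delta_{\tau_k^{\eps_k}}.
\end{equation}

We say that the position~$k$ is \defn{double}, \defn{single} or \defn{free} when two, one or none of the arcs~$\alpha_k^0, \alpha_k^1$ belong to~$\cA_\equiv$. If~$j$ lies beyond~$k$, meaning~$j < k < p$ or~$q < k < j$, then~$\alpha_k^\eps$ is a subarc of~$\alpha_j^\eps$. Moving away from~$[p,q]$ on either side, we thus meet first the double positions, then the single ones, and finally the free ones. The following two notions are those used in Theorem~\ref{thm:typeCone}.
\begin{itemize}
\item A triple~$(p,q,K')$ is \defn{equivalent} to~$\tau$ if~$K \sd K'$ consists of free positions of~$\tau$.
\item The triple~$\tau$ is \defn{extremal} if~$\alpha(\tau) \in \cA_\equiv$ and~$\alpha_k^{1-\eps_k} \in \cA_\equiv$ for every position~$k$ which is not free.
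\end{itemize}
Changing~$K$ at a free position~$k$ only modifies the arcs~$\alpha_j^\eps$ for~$j$ beyond~$k$, and these remain contracted. Equivalent triples therefore have the same double, single and free positions. So equivalence is an equivalence relation, and it preserves extremality.

\begin{lemma}
\label{lem:reduction}
The following holds for the restrictions of the forms~$\Delta_\tau$ to~$V_\equiv$.
\begin{enumerate}[(i)]
\item Equivalent triples define the same form.
\item If~$\tau$ is uncontracted and not extremal, then~$\Delta_\tau = \Delta_{\tau'} + \Delta_{\tau''}$ for two uncontracted triples such that~$\alpha(\tau') = \alpha(\tau)$ and~$\alpha(\tau'')$ is longer than~$\alpha(\tau)$.
\item A function~$h \in V_\equiv$ is in~$\TC(\Fan_\equiv)$ if and only if~$\Delta_\tau(h) > 0$ for all extremal triples~$\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(i), apply~\eqref{eq:hexagon} at one free position at a time. For~(ii), apply~\eqref{eq:hexagon} at a position where~$\alpha_k^{\eps_k} \in \cA_\equiv$ and~$\alpha_k^{1-\eps_k} \notin \cA_\equiv$. For~(iii), fix~$h_0 \in \TC(\Fan_\equiv)$. In~(ii), both~$\Delta_{\tau'}(h_0)$ and~$\Delta_{\tau''}(h_0)$ are smaller than~$\Delta_\tau(h_0)$. By induction on this value, the form of each uncontracted triple is a non-empty sum of forms of extremal triples.
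\end{proof}

\subsection{Non-simple congruences}
\label{subsec:nonSimple}

The following statement is Theorem~\ref{thm:main}\,(i).

\begin{proposition}
\label{prop:nonSimple}
An essential congruence which is not simple is not $h$-removahedral for any strictly submodular~$h$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:simple}, there is a minimal contracted arc~$(a,b,A)$ which is neither up nor down. The sets~$A$ and~$A' = [1,a] \cup A \cup [b,n]$ agree on~${]a,b[}$ and are constant on~$[1,a]$ and on~$[b,n]$. Their gaps are thus subarcs of~$(a,b,A)$, and proper ones since gaps are up or down. Hence~$A, A' \in \cI_\equiv$. If~$\hat h$ is as in Lemma~\ref{lem:deletion}, then Lemma~\ref{lem:splitting} gives the contradiction
\begin{align*}
0 & = \hat h(A \cup [1,a]) + \hat h(A \cup [b,n]) - \hat h(A) - \hat h(A') \\
& \ge h(A \cup [1,a]) + h(A \cup [b,n]) - h(A) - h(A') > 0. \qedhere
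\end{align*}
\end{proof}

\subsection{Simple congruences}
\label{subsec:simple}

Let now~$\equiv$ be essential and simple. As~$\Fan_\equiv$ is simplicial, each height function~$h$ has a unique \defn{interpolation}~$\hat h \in V_\equiv$ agreeing with~$h$ on~$\cI_\equiv$. By Lemma~\ref{lem:deletion}, we have to decide when~$\hat h \in \TC(\Fan_\equiv)$. We start with the last sentence of Theorem~\ref{thm:main}\,(ii).

\begin{proposition}
\label{prop:everyRealization}
Every realization of~$\Fan_\equiv$ is obtained by deleting facet inequalities of some realization of the braid fan.
\end{proposition}

\begin{proof}
Let~$g \in \TC(\Fan_\equiv)$, let~$h$ be strictly submodular, and set~$f = g + \eta (h - \hat h)$ with~$\eta > 0$. For contracted~$\tau$, we have~$\Delta_\tau(f) = \eta \Delta_\tau(h) > 0$. For uncontracted~$\tau$, we have~$\Delta_\tau(f) > 0$ when~$\eta$ is small. So~$f$ is strictly submodular and agrees with~$g$ on~$\cI_\equiv$.
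\end{proof}

We now compute the wall-crossing inequalities of~$\hat h$ in terms of~$h$. For a triple~$\tau = (p,q,K)$, set~$L = K \cup \{p,q\}$ and~$O = [n] \ssm L$. For a set~$T$, write~$T^- = T_{<p}$ and~$T^+ = T_{>q}$. Define
\[
D_\tau(h) = \begin{cases} \Delta_h(K^-, K^+ \mid \varnothing) & \text{if } K \cap {]p,q[} = \varnothing, \\ 0 & \text{otherwise,} \end{cases}
\qquad
U_\tau(h) = \begin{cases} \Delta_h(O^-, O^+ \mid L) & \text{if } O \cap {]p,q[} = \varnothing, \\ 0 & \text{otherwise.} \end{cases}
\]
Both are non-negative for strictly submodular~$h$. Call a gap \defn{central} if its endpoints satisfy~$u < p$ and~$q < v$. The sets~$K \cup p$ and~$K \cup q$ have no central gap. The set~$K$ has a central gap, necessarily down, exactly when~$K \cap {]p,q[} = \varnothing$ and~$K^-, K^+ \ne \varnothing$. Otherwise~$D_\tau = 0$. Likewise, $L$ has a central gap, necessarily up, exactly when~$O \cap {]p,q[} = \varnothing$ and~$O^-, O^+ \ne \varnothing$. Otherwise~$U_\tau = 0$.

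We call~$\tau$ \defn{clean} if it is uncontracted and all non-central gaps of~$K$, $K \cup p$, $K \cup q$ and~$L$ are uncontracted. The next formula generalizes the five-term relation used in~\cite[Sect.~3.2]{APR21}.

\begin{lemma}
\label{lem:formula}
If~$\tau$ is clean, then~$\Delta_\tau(\hat h) = \Delta_\tau(h) - \bs{1}_{K \notin \cI_\equiv} \, D_\tau(h) - \bs{1}_{L \notin \cI_\equiv} \, U_\tau(h)$.
\end{lemma}

\begin{proof}
The sets~$K \cup p$ and~$K \cup q$ are in~$\cI_\equiv$. If~$K \notin \cI_\equiv$, then~$K = K^- \sqcup K^+$ and its central gap~$\alpha(\max K^-, \min K^+, \varnothing)$ is contracted. The gaps of~$K^-$ and~$K^+$ are non-central gaps of~$K$, so both sets are in~$\cI_\equiv$. By Lemma~\ref{lem:splitting},
\[
\hat h(K) = h(K^-) + h(K^+) = h(K) + D_\tau(h).
\]
If~$L \notin \cI_\equiv$, then~$O = O^- \sqcup O^+$ and~$\alpha(\max O^-, \min O^+, L)$ is contracted. The gaps of~$L \cup O^-$ and~$L \cup O^+$ are non-central gaps of~$L$, and we get~$\hat h(L) = h(L \cup O^-) + h(L \cup O^+) = h(L) + U_\tau(h)$.
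\end{proof}

\begin{proposition}
\label{prop:criterion}
Let~$h$ be strictly submodular. An essential simple congruence~$\equiv$ is $h$-removahedral if and only if every clean triple~$\tau = (p,q,K)$ satisfies
\[
\Delta_\tau(h) > \bs{1}_{K \notin \cI_\equiv} \, D_\tau(h) + \bs{1}_{L \notin \cI_\equiv} \, U_\tau(h).
\]
\end{proposition}

\begin{proof}
The condition is necessary by Lemmas~\ref{lem:deletion} and~\ref{lem:formula}. Assume that it holds. By Lemma~\ref{lem:reduction}, it suffices to show~$\Delta_\tau(\hat h) > 0$ for an extremal triple~$\tau = (p,q,K)$, which we may replace by any equivalent triple.

\medskip
\emph{Step 1: choice of the triple.} We modify~$K$ at free positions smaller than~$p$ and define a set~$X$, distinguishing three cases.
\begin{enumerate}[(a)]
\item All positions smaller than~$p$ are double (this includes~$p = 1$). We change nothing and set~$X = \{p\}$.
\item The position~$p-1$ is free. Then so are all smaller positions. We remove them from~$K$ and set~$X = [1,p]$.
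\item Otherwise, let~$k$ be the largest position smaller than~$p$ which is not double. We set~$X = \{p\}$, and we claim that~$K$ can be made constant on~$[1,k]$, and even on~$[1,k+1]$ if~$k < p-1$.
\end{enumerate}
The claim is clear if~$k$ is free, so assume that~$k$ is single. By extremality, the contracted arc at~$k$ is~$\alpha_k^\eps$ with~$\eps = \eps_k$. For~$j < k$, the arc~$\alpha_j^\eps$ is contracted too, so either~$j$ is free or~$\eps_j = \eps$ by extremality. Hence~$K$ can be made constant on~$[1,k]$.

It remains to see that~$\eps_{k+1} = \eps$ if~$k < p-1$. Let~$\beta$ be a minimal contracted subarc of~$\alpha_k^\eps$. It starts at~$k$ because~$k+1$ is double. It ends after~$p$, since otherwise it would be a subarc of both~$\alpha_k^0$ and~$\alpha_k^1$. By Theorem~\ref{thm:simple}, $\beta$ is up or down, so it passes on the same side of~$k+1$ and of~$p$. This says that~$\eps_{k+1} = \eps$.

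Symmetrically, we modify~$K$ at free positions larger than~$q$ and define~$Y = \{q\}$ or~$Y = [q,n]$.

\medskip
\emph{Step 2: the non-central gaps of the sets~$T \in \{K, K \cup X, K \cup Y, K \cup X \cup Y\}$ are uncontracted.} Let~$\alpha(u,v,T)$ be such a gap. By symmetry, assume that~$v \le q$. If~$u \ge p$, the gap is a subarc of~$\alpha(\tau) \in \cA_\equiv$. Assume~$u < p$, and recall that~$T$ contains exactly one of~$u, u+1$. This excludes case~(b), where~$T$ is constant on~$[1,p]$. Hence~$X = \{p\}$, and the gap is a subarc of~$\alpha_u^\eps$, where~$\eps = 1$ if~$p \in T$ and~$\eps = 0$ otherwise. If~$u$ is double, we are done. If not, we are in case~(c) with~$u \le k$, and the claim forces~$u = k = p-1$. Then~$u$ is single and~$\eps = 1 - \eps_u$, so that~$\alpha_u^\eps \in \cA_\equiv$ by extremality.

\medskip
\emph{Step 3: conclusion.} If~$X = \{p\}$ and~$Y = \{q\}$, then~$\tau$ is clean by Step~2, and~$\Delta_\tau(\hat h) > 0$ by assumption and Lemma~\ref{lem:formula}. Otherwise, the four sets~$T$ are all constant on~$[1,p]$ or all constant on~$[q,n]$. They have no central gap, so they belong to~$\cI_\equiv$, and
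\[
\Delta_{\hat h}(X, Y \mid K) = \Delta_h(X, Y \mid K) > 0.
\]
Expand the left side by~\eqref{eq:expansion}. A term with~$x < p$ only occurs when~$p-1$ is free, and it vanishes since its arc~$\alpha(x,y,K)$ admits~$\alpha_{p-1}^0$ as a subarc. The terms with~$y > q$ vanish for the same reason. The triple of the remaining term is equivalent to~$\tau$. Therefore~$\Delta_\tau(\hat h) > 0$.
\end{proof}

\begin{example}
Let~$n = 4$ and contract only the arc~$(1,4,\{2,3\})$, as in~\cite[Sect.~3.2]{APR21}. The only subset not in~$\cI_\equiv$ is~$\{2,3\}$. The only non-trivial condition comes from the triple~$(2,3,\varnothing)$ and reads~$h(\{2\}) + h(\{3\}) > h(\{1,2,3\}) + h(\{2,3,4\})$. Geometrically, the facet to be deleted is a rectangle, and its shape decides which of two possible edges replaces it. For the classical permutahedron, it is a square and gets replaced by a vertex.
\end{example}

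\subsection{One zonotope for all simple congruences}
\label{subsec:universal}

Call a realization~$P_h$ of the braid fan \defn{universal} if all essential simple congruences are $h$-removahedral.

\begin{proposition}
\label{prop:universal}
A realization~$P_h$ of the braid fan is universal if and only if~$\Delta_\tau(h) > D_\tau(h) + U_\tau(h)$ for all triples~$\tau$.
\end{proposition}

\begin{proof}
The condition is sufficient by Proposition~\ref{prop:criterion}, as~$D_\tau(h), U_\tau(h) \ge 0$. Conversely, fix~$\tau = (p,q,K)$. Let~$\equiv$ contract the central gaps of~$K$ and~$L$ (those which exist) and all arcs admitting one of them as a subarc. It is essential, and simple by Theorem~\ref{thm:simple}. Every contracted arc starts before~$p$ and ends after~$q$, so~$\tau$ is clean. Moreover, either~$K \notin \cI_\equiv$ or~$D_\tau = 0$, and either~$L \notin \cI_\equiv$ or~$U_\tau = 0$. Proposition~\ref{prop:criterion} thus gives the inequality for~$\tau$.
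\end{proof}

The next statement completes the proof of Theorem~\ref{thm:main}. Weights decreasing quickly with the length of the arcs also appear in the construction of~\cite{PS19}, where a different polytope is built for each congruence.

\begin{corollary}
\label{coro:zonotopes}
For positive weights~$c_{ab}$, the zonotope~$\sum_{a<b} c_{ab} [\bs{e}_a, \bs{e}_b]$ is universal if and only if
\[
c_{pq} > \sum_{a < p, \; b > q} c_{ab} \qquad \text{for all } 1 \le p < q \le n.
\]
In particular, the weights~$c_{ab} = t^{b-a}$ give a universal zonotope for all~$n$ if and only if~$t \le 1/2$.
\end{corollary}

\begin{proof}
Centered at the origin, the zonotope has height function~$h(I) = \frac12 \sum c_{ab}$, summed over the pairs~$a < b$ with exactly one element in~$I$. Hence~$\Delta_h(X, Y \mid Z) = \sum_{x \in X, y \in Y} c_{xy}$ for~$X < Y$. Thus~$\Delta_\tau(h) = c_{pq}$, and~$D_\tau(h) + U_\tau(h) \le \sum_{a<p, \, b>q} c_{ab}$ because~$K^- \times K^+$ and~$O^- \times O^+$ are disjoint. Equality holds for~$K = {]p,q[}$. The first statement follows from Proposition~\ref{prop:universal}.

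For~$c_{ab} = t^{b-a}$, the condition reads~$(t + \dots + t^{p-1})(t + \dots + t^{n-q}) < 1$. If~$t \le 1/2$, both factors are smaller than~$1$. If~$t > 1/2$, both exceed~$1$ when~$p$ and~$n-q$ are large.
\end{proof}

\begin{remark}
\label{rem:permutrees}
Let us recover~\cite[Thm.~1]{APR21}. Suppose that~$\equiv$ is a permutree congruence, that~$\tau$ is clean, and that~$K$ has a central gap~$(u,v,\varnothing)$. Each of its subarcs of length~$2$ is a subarc of the gap~$(u,q,\varnothing)$ of~$K \cup q$ or of the gap~$(p,v,\varnothing)$ of~$K \cup p$, so it is uncontracted. Hence~$K \in \cI_\equiv$, and similarly~$L \in \cI_\equiv$. The criterion of Proposition~\ref{prop:criterion} then holds for every strictly submodular~$h$.

Any other essential simple congruence has a minimal contracted arc, up or down, joining~$p-1$ to~$q+1$ with~$p < q$. Take~$K = {]p,q[}$ if it is up and~$K = [n] \ssm [p,q]$ if it is down. The triple~$(p,q,K)$ is clean, and for the classical permutahedron ($c_{ab} = 1$) its inequality~$1 > (p-1)(n-q)$ fails.
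\end{remark}

\subsection{A counterexample in type~$H_3$}

Congruences of the weak order of any finite Coxeter group define quotient fans~\cite{Rea05}. In rank~$3$, they are described as follows~\cite{Rea04, Rea16}. The plane of a positive root is \defn{cut} at each ray where this root is a positive combination of two other positive roots vanishing on the ray. The resulting pieces are the \defn{shards}. A set of shards is the set removed by a congruence if and only if, together with a shard~$\Sigma$, it contains all shards ending at a ray in the relative interior of~$\Sigma$ where~$\Sigma$ meets a plane that is cut.

\begin{proposition}
\label{prop:H3}
In type~$H_3$, there is a non-simplicial quotient fan which is realized by deleting facet inequalities of a zonotope realizing the Coxeter fan.
\end{proposition}

\begin{proof}
Let~$\varphi = (1+\sqrt5)/2$ and use the simple roots~$x, y, z$ as coordinates. Up to positive scalars, the positive roots are
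\begin{gather*}
x, \;\; y, \;\; z, \;\; \varphi x + y, \;\; x + y, \;\; x + \varphi y, \;\; y + z, \;\; \varphi x + y + z, \;\; x + y + z, \;\; \varphi x + \varphi^2 y + z, \;\; x + \varphi y + z, \\
\beta_1 = x + \varphi y + \varphi z, \quad \beta_2 = \varphi^2 x + \varphi^2 y + z, \quad \beta_3 = \varphi x + \varphi y + z, \quad \beta_4 = \varphi x + 2y + z.
\end{gather*}
Consider the vectors
\begin{gather*}
v_1 = (1,-1,0), \quad v_2 = (1,-\varphi,\varphi), \quad v_3 = (1,-\varphi,\varphi^{-1}), \quad v_4 = (\varphi,-\varphi,1), \quad v_5 = (0,-1,1), \\
v_6 = (\varphi,-1,0), \quad v_7 = (0,-1,\varphi), \quad v_8 = (\varphi^2,-\varphi,-1), \quad w_1 = (1,-\varphi,1), \quad w_2 = (\varphi^2,-\varphi^2,1),
\end{gather*}
and denote positive spans by~$\langle \cdot \rangle$. The six cones
\[
\langle v_5, v_6 \rangle \subset \ker \beta_1, \quad \langle v_1, v_2 \rangle \subset \ker \beta_2, \quad \langle w_1, v_1 \rangle, \langle w_1, v_7 \rangle \subset \ker \beta_3, \quad \langle w_2, v_2 \rangle, \langle w_2, v_8 \rangle \subset \ker \beta_4
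\]
contain five rays in their relative interiors: $w_1$, $w_2$, and the rays $(\varphi,-2,1)$, $(1,-\varphi^2,\varphi^2)$, $(2,-\varphi,0)$, which lie on two planes only. Exactly three roots vanish at~$w_1$, related by~$\varphi \beta_3 = (\varphi x + y) + \beta_1$. Exactly three vanish at~$w_2$, related by~$\varphi \beta_4 = \varphi (x+y) + \beta_1$. The planes are cut at the other endpoints, since
\begin{gather*}
\beta_1 = x + \varphi(y+z) = (x + \varphi y) + \varphi z, \qquad \beta_2 = \varphi^2 (x+y) + z = \varphi(\varphi x + y) + (y+z), \\
\beta_3 = \varphi(x+y) + z = \varphi^{-1} x + (x + \varphi y + z), \qquad \beta_4 = (\varphi x + y) + (y+z) = (x+y+z) + \varphi^{-1}(x + \varphi y).
\end{gather*}
So these six cones are shards, and they are the shards removed by a congruence. Let~$\Fan$ be its quotient fan. Evaluating the roots on the vectors~$v_i$ shows that the chambers of~$\Fan$ which are not chambers of the Coxeter fan are
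\[
\langle v_1, v_3, v_2, v_4 \rangle, \quad \langle v_2, v_3, v_5 \rangle, \quad \langle v_2, v_5, v_7 \rangle, \quad \langle v_1, v_4, v_6 \rangle, \quad \langle v_1, v_6, v_8 \rangle,
\]
and that none of their walls lies in a plane~$\ker \beta_i$. Only the first is non-simplicial, with the relation~$v_3 + v_4 = \varphi v_1 + v_2$.

Set~$E(f) = f(v_3) + f(v_4) - \varphi f(v_1) - f(v_2)$. We find~$E(|\beta_1|) = 2\varphi^{-1} - 2 < 0$ and~$E(|\beta_2|) = 2 > 0$. Hence there are positive~$c_1, \dots, c_4$ such that~$f = \sum_i c_i |\beta_i|$ satisfies~$E(f) = 0$. So~$f$ agrees on the rays of~$\Fan$ with a function~$\hat f$ which is linear on each chamber of~$\Fan$. Let~$g = \sum_\beta |\beta|$, summed over the eleven other roots. It is linear on each chamber of~$\Fan$.

For large~$M$, the function~$\hat f + Mg$ is strictly convex across the walls of~$\Fan$ lying in these eleven planes. Any other wall of~$\Fan$ lies in some~$\ker \beta_i$ and separates two chambers of the Coxeter fan, on which~$\hat f = f$. So~$\hat f + Mg$ is strictly convex across it too, and is the support function of a realization of~$\Fan$. On the rays of~$\Fan$, it agrees with~$f + Mg$, the support function of a zonotope realizing the Coxeter fan.
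\end{proof}

\section{Type cones of quotient fans}
\label{sec:typeCones}

In this section, $\equiv$ is an arbitrary congruence. By Lemma~\ref{lem:reduction}, it remains to show that extremal triples give irredundant inequalities. We do so by evaluating them on the shard polytopes of~\cite{PPR23}.

\subsection{Edge lengths of shard polytopes}

Fix an arc~$\beta = (a,b,A)$ and let~$B = {]a,b[} \ssm A$. To a set~$I \subseteq [n]$, associate the word obtained by reading~$k = a, \dots, b$ and writing ``\op'' if~$k \in (a \cup A) \ssm I$, ``\cl'' if~$k \in (B \cup b) \cap I$, and nothing otherwise. Let~$g_\beta(I)$ be the number of factors ``\op\cl'' of this word. This is the height function of the shard polytope of~$\beta$, but we will only use the definition just given. The next lemma refines the description of the walls of its normal fan in~\cite{PPR23}.

\begin{lemma}
\label{lem:shardPolytopes}
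For any triple~$\tau = (p,q,K)$, we have~$\Delta_\tau(g_\beta) \in \{0,1\}$. The value is~$1$ if and only if~$\alpha(\tau)$ is a subarc of~$\beta$ and the following two conditions hold:
\begin{itemize}
\item[(L)] $p = a$, or $(p \in A \Leftrightarrow k \in K)$ for the largest element~$k$ of~$a \cup \big( (A \sd K) \cap {]a,p[} \big)$,
\item[(R)] $q = b$, or $(q \in A \Leftrightarrow k' \in K)$ for the smallest element~$k'$ of~$b \cup \big( (A \sd K) \cap {]q,b[} \big)$.
\end{itemize}
In particular, $g_\beta \in \cTC(\Fan_\equiv)$ for all~$\beta \in \cA_\equiv$, and~$\sum_{\beta \in \cA_\equiv} g_\beta \in \TC(\Fan_\equiv)$.
\end{lemma}

\begin{proof}
Since~$g_\beta(I)$ only depends on~$I \cap [a,b]$, we can assume~$a \le p < q \le b$. For~$I \not\ni p$, let~$x(I) = 1$ if the nearest letter strictly left of position~$p$ exists and is ``\op'', and~$x(I) = 0$ otherwise. Let~$y(I) = 1$ if the nearest letter strictly right of~$p$ exists and is ``\cl'', and~$y(I) = 0$ otherwise. The number of factors ``\op\cl'' using or straddling position~$p$ is~$y$ if this position carries ``\op'', $x$ if it carries ``\cl'', and~$xy$ if it carries nothing. So~$g_\beta(I \cup p) - g_\beta(I)$ equals~$-(1-x)y$ if~$p \in a \cup A$, and~$x - xy$ if~$p \in B$. As~$x(K \cup q) = x(K)$, we obtain
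\[
\Delta_\tau(g_\beta) = \ell \cdot \big( y(K \cup q) - y(K) \big),
\qquad \text{where } \ell = \begin{cases} 1 - x(K) & \text{if } p \in a \cup A, \\ x(K) & \text{if } p \in B. \end{cases}
\]
In the word of~$K$, a position of~${]a,b[}$ carries a letter exactly when it lies in~$A \sd K$, and this letter is ``\cl'' exactly when the position lies in~$K$. Therefore~$x(K) = 1$ if and only if~$p > a$ and~$k \notin K$, so that~$\ell$ is the indicator of~(L).

If~$\alpha(\tau)$ is not a subarc of~$\beta$, then some position of~${]p,q[}$ carries a letter and~$y(K \cup q) = y(K)$. Otherwise, let~$y' = 1$ if the nearest letter strictly right of~$q$ exists and is ``\cl'', that is, if~$q < b$ and~$k' \in K$, and let~$y' = 0$ if not. Then~$y(K \cup q) - y(K)$ equals~$y' - 0$ if~$q \in A$, and~$1 - y'$ if~$q \in B \cup b$. This is the indicator of~(R).

The last sentence follows since~$\cA_\equiv$ is closed under subarcs and~$\Delta_\tau(g_{\alpha(\tau)}) = 1$.
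\end{proof}

\subsection{Facets of type cones of quotient fans}

\begin{proof}[Proof of Theorem~\ref{thm:typeCone}]
The cone~$\cTC(\Fan_\equiv)$ is full-dimensional in~$V_\equiv$. Its facets thus correspond to the extreme rays of its dual cone, which is generated by the forms~$\Delta_\tau$ on~$V_\equiv$ for the uncontracted triples~$\tau$. Contracted triples give the zero form.

If~$\tau$ is uncontracted and not extremal, write~$\Delta_\tau = \Delta_{\tau'} + \Delta_{\tau''}$ as in Lemma~\ref{lem:reduction}\,(ii). The form~$\Delta_{\tau''}$ is non-zero but vanishes on~$g_{\alpha(\tau)}$, while~$\Delta_\tau(g_{\alpha(\tau)}) = 1$. So~$\Delta_\tau$ does not span an extreme ray.

Now let~$\tau = (p,q,K)$ be extremal, and consider any expression
\begin{equation}
\label{eq:decomposition}
\Delta_\tau = \sum_{\omega \in \Omega} c_\omega \Delta_\omega \qquad \text{on } V_\equiv,
\end{equation}
where~$\Omega$ is a set of uncontracted triples and~$c_\omega > 0$. We prove that every~$\omega \in \Omega$ is equivalent to~$\tau$. With Lemma~\ref{lem:reduction}\,(i), this shows both that~$\Delta_\tau$ spans an extreme ray and that only the triples equivalent to~$\tau$ give this ray. Since the values in Lemma~\ref{lem:shardPolytopes} are non-negative, \eqref{eq:decomposition} implies
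\begin{equation}
\label{eq:support}
\Delta_\omega(g_\beta) = 1 \;\Longrightarrow\; \Delta_\tau(g_\beta) = 1 \qquad \text{for all } \omega \in \Omega \text{ and } \beta \in \cA_\equiv.
\end{equation}
Taking~$\beta = \alpha(\omega)$, we see that~$\alpha(\tau)$ is a subarc of~$\alpha(\omega)$ for all~$\omega \in \Omega$.

Suppose that some~$\omega = (p,q,K') \in \Omega$ has the same arc as~$\tau$ but is not equivalent to~$\tau$. Then~$K \sd K'$ contains a position which is not free for~$\tau$, say smaller than~$p$. The largest element~$k < p$ of~$K \sd K'$ is then not free either. By extremality, the arc~$\beta = \alpha_k^{1-\eps_k} = (k,q,A)$ of~$\tau$ belongs to~$\cA_\equiv$. The sets~$A$, $K$ and~$K'$ agree on~${]k,p[}$, and
\[
p \in A \iff k \notin K \iff k \in K'.
\]
So condition~(L) for~$\beta$ holds for~$\omega$ and fails for~$\tau$, while~(R) holds for both. This contradicts~\eqref{eq:support}.

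Hence all triples of~$\Omega$ with arc~$\alpha(\tau)$ are equivalent to~$\tau$. The other triples of~$\Omega$ have longer arcs, so evaluating~\eqref{eq:decomposition} on~$g_{\alpha(\tau)}$ shows that the coefficients of the former sum to~$1$. The remaining terms of~\eqref{eq:decomposition} thus sum to zero. As each is positive on~$\TC(\Fan_\equiv)$, there are none.
\end{proof}

\subsection{Number of facets}

For an arc~$\alpha = (p,q,A) \in \cA_\equiv$, define
\begin{align*}
\lambda(\alpha) & = 1 + \big| \{ (k,S) \mid k < p, \; S \subseteq {]k,p[}, \text{ both } (k, q, S \cup A) \text{ and } (k, q, S \cup p \cup A) \text{ are in } \cA_\equiv \} \big|, \\
\rho(\alpha) & = 1 + \big| \{ (k,S) \mid k > q, \; S \subseteq {]q,k[}, \text{ both } (p, k, A \cup S) \text{ and } (p, k, A \cup q \cup S) \text{ are in } \cA_\equiv \} \big|.
\end{align*}

\begin{corollary}
\label{coro:count}
The type cone of~$\Fan_\equiv$ has~$\sum_{\alpha \in \cA_\equiv} \lambda(\alpha) \, \rho(\alpha)$ facets.
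\end{corollary}

\begin{proof}
We count the equivalence classes of extremal triples~$(p,q,K)$ with arc~$\alpha$. The choices on the two sides of~$[p,q]$ are independent. On the left, we decide whether~$k \in K$ for~$k = p-1, p-2, \dots$, and stop at the first free position or when no position is left. The type of a position only depends on the earlier decisions. A double position allows two choices and a single position allows one. The branching nodes of this decision tree are the pairs~$(k, K \cap {]k,p[})$ counted in~$\lambda(\alpha)$. Each such pair does occur, because all positions between a double position and~$p$ are double. The tree thus has~$\lambda(\alpha)$ leaves. The right side is symmetric.
\end{proof}

\begin{example}
For the trivial congruence, $\lambda(\alpha) = 2^{p-1}$ and~$\rho(\alpha) = 2^{n-q}$, and we recover the~$2^{n-2}\binom{n}{2}$ facets of the submodular cone. For the sylvester congruence, whose arcs are the up arcs, $\lambda = \rho = 1$ and we get~$\binom{n}{2}$ facets. The Baxter congruence, whose arcs are the up and the down arcs, is not simple for~$n \ge 4$. Here~$\lambda = \rho = 1$ on the~$(n-1)(n-2)$ arcs of length at least~$2$. For~$n \ge 3$, the arcs of length~$1$ contribute~$4(n-2)$, so the type cone has~$(n-2)(n+3)$ facets.
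\end{example}

\begin{corollary}
The type cone of~$\Fan_\equiv$ is simplicial (modulo translations) if and only if, for each~$1 < i < n$, at least one of the arcs~$(i-1, i+1, \varnothing)$ and~$(i-1, i+1, \{i\})$ is contracted.
\end{corollary}

\begin{proof}
As in~\cite{PPR23}, the functions~$g_\beta$ for~$\beta \in \cA_\equiv$ form a basis of~$V_\equiv$ modulo the linear functions. Indeed, they are independent since the values in Lemma~\ref{lem:shardPolytopes} are triangular. If~$h \in V_\equiv$ is not linear, choose a longest arc~$\beta$ of a triple~$\tau$ with~$\Delta_\tau(h) \ne 0$. By~\eqref{eq:hexagon}, all triples with arc~$\beta$ take the same value on~$h$. Subtracting a multiple of~$g_\beta$ cancels this value and otherwise only affects shorter arcs, so the~$g_\beta$ span by induction.

By Corollary~\ref{coro:count}, the type cone is thus simplicial if and only if~$\lambda = \rho = 1$ on~$\cA_\equiv$. If both arcs of the statement are in~$\cA_\equiv$ for some~$i$, then~$\lambda(i, i+1, \varnothing) \ge 2$. Conversely, two arcs counted in~$\lambda(\alpha)$ or~$\rho(\alpha)$ admit the two arcs of the statement as subarcs, for~$i = p$ or~$i = q$.
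\end{proof}

\end{document}
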